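\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}\newcommand{\bS}{\mathbb S}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}\newcommand{\Ibir}{\mathcal I_{\mathrm{bir}}}
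\DeclareMathOperator{\MSL}{MSL}\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\MSU}{MSU}\DeclareMathOperator{\MU}{MU}
\DeclareMathOperator{\MSO}{MSO}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Gr}{Gr}

\title[The elliptic genus and birational Calabi--Yau varieties]
{The elliptic genus and birational Calabi--Yau varieties: $\SL$-cobordism with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernel of Krichever's elliptic genus on the image of $\MSL$ in $\MGL$, over a field of characteristic zero and with no prime inverted. It is spanned by the differences of birational smooth projective Calabi--Yau varieties. Away from $2$, classical flops between Calabi--Yau varieties suffice, over any field. At $2$ we need a second kind of flop, built from relative Quot schemes of a double cover, whose class we compute from real loci. As an application, the geometric part of $\MSL$ modulo birational equivalence is generated in dimensions at most $8$.
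\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Totaro \cite{Tot} proved that the elliptic genus $\phi$ of Krichever \cite{Kr} and H\"ohn \cite{Ho} is the universal rational genus invariant under flops. He also identified its kernel on $\MSU_*[1/2]$ with an ideal of ``$\SU$-flops''. Levine, Yang and Zhao \cite{LYZ1,LYZ2} carried these results over to a perfect field of exponential characteristic $p$. The main theorem of \cite{LYZ2} concerns a quotient of the geometric part of the $\eta$-completion of $\MSL[1/2p]$, which embeds in $\MGL[1/2p]$. It says that the image of $\phi$ on this ring is a polynomial ring, and that the kernel is the intersection $\cI^{\SL}_{fl}$ of the ring with the ideal of flops.

Zolotarev \cite{Zol} has since computed the geometric part of $\MSL$ itself. Bauer and Yamashita \cite{BY} have found the integral image of $\phi$ on $\MSU_*$. They also show that a topological refinement of $\phi$ vanishes on $\SU$-flops, and they ask whether $\SU$-flops give its whole kernel or whether a modification is needed.

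These results leave two questions about the kernel of $\phi$. One is what happens at the prime $2$. The other is whether the relations come from Calabi--Yau varieties: Totaro's $\SU$-flops are stably complex manifolds that need not be algebraic, and an element of $\cI^{\SL}_{fl}$ is a combination of flops whose terms need not be Calabi--Yau. We answer both questions in characteristic zero, and the second over every field once $2$ is inverted.

\subsection{Main theorems}
A \emph{Calabi--Yau variety} over a field $k$ is a smooth projective $k$-scheme of pure dimension with trivial canonical bundle. We grade by dimension, and write $\MSL_n=\MSL^{-2n,-n}(k)$ and $\LL_n=\MU_{2n}$. A smooth projective variety $X$ has a class $[X]\in\LL$, determined by its Chern numbers. Let $\cK\subset\LL$ be the kernel of $\phi$, and let $\bS\subset\LL$ be the image of $\MSU_{2*}$. In characteristic zero we have $\MGL_*=\LL$, and $\bS$ is the image of $\MSL_*$ by \cite{Zol}. So $\bS$ is the integral form of the ring studied in \cite{LYZ2}.

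\begin{thm}\label{thm:A}
Let $k$ be a field of characteristic zero. The kernel $\cK\cap\bS$ of $\phi$ on $\bS$ is the subgroup generated by the differences $[X]-[X']$, where $X$ and $X'$ are birational Calabi--Yau varieties over $k$. The quotient is the subring of
\[
\Z[b_2,b_3,b_4,b_8]/(4b_8+b_4^2-b_2b_3^2),\qquad \dim b_i=i,
\]
generated by $2b_2,\ b_3,\ b_4,\ b_2^2,\ b_2b_3,\ b_2b_4$ and $b_8$.
\end{thm}

The description of the image $\phi(\bS)$ is due to Bauer and Yamashita \cite[Corollary 1.3]{BY}; our argument recovers it. The new assertion is the description of the kernel. It says that for every abelian group $R$, an additive map $\bS\to R$ that agrees on birational Calabi--Yau varieties factors through $\phi$.

The next theorem says how much of the kernel comes from classical flops. Let $\partial:\LL_n\to\LL_{n-1}$ send a manifold to a submanifold dual to $c_1$. Then $2\bS\subset\partial\LL\subset\bS$, and $\bS/\partial\LL$ is a polynomial ring $\F_2[y_4,y_8,y_{12},\ldots]$.

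\begin{thm}\label{thm:B}
Let $k$ be any field.
\begin{enumerate}
\item Every element of $\cK\cap\partial\LL$ is an integral combination of differences of Calabi--Yau $k$-varieties related by a classical flop. For perfect $k$, these differences span the ideal $\cI^{\SL}_{fl}$ of \cite{LYZ2} over $\Z[1/2p]$.
\item For suitable generators $y_{4m}$, the group $(\cK\cap\bS)/(\cK\cap\partial\LL)$ is the ideal $(y_{12},y_{16},\ldots)$ of $\bS/\partial\LL$. In characteristic zero, the differences in \textup{(1)} span exactly $\cK\cap\partial\LL$.
\end{enumerate}
\end{thm}

Thus in characteristic zero classical flops give the whole kernel, except in dimensions $12,16,20,\ldots$, where other birational maps are necessary.

Finally we pass from $\bS$ to the whole ring $\MSL_*$, with no completion. A Calabi--Yau variety with a volume form $\omega$ has a class $[X,\omega]\in\MSL_*$ \cite[\S3]{LYZ2}, and a birational map of Calabi--Yau varieties transports volume forms. Let $\Ibir$ be the ideal generated by the resulting differences $[X,\omega]-[X',\omega']$. Let $I(k)\subset\GW(k)=\MSL_0$ be the fundamental ideal. The classes $\tau\in\MSL_1$, $Y_4\in\MSL_4$ and $Y_8\in\MSL_8$, and the Ochanine genus at an ordering of $k$, are defined in \S\ref{subsec:MSL}.

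\begin{thm}\label{thm:C}
Let $k$ have characteristic zero, and let $x\in\MSL_n$ satisfy $\phi(x)=0$.
\begin{enumerate}
\item If $n\equiv2,3\pmod4$, then $x\in\Ibir$.
\item If $n\equiv1\pmod4$, then $x\in\Ibir+\tau\cdot\Z[Y_4,Y_8]$.
\item If $n\equiv0\pmod4$, then $x\in\Ibir+I(k)\cdot\Z[Y_4,Y_8]$. If moreover $I(k)$ is torsion-free \textup{(}as for $k=\R,\C$\textup{)} and the Ochanine genus of $x$ vanishes at every ordering of $k$, then $x\in\Ibir$.
\end{enumerate}
In particular, $\MSL_*/\Ibir$ is generated as a $\GW(k)$-algebra by finitely many classes of dimension at most $8$.
\end{thm}

\begin{remark}
Theorem~\ref{thm:C} is an upper bound for $\MSL_*/\Ibir$. We do not determine this ring. To do so one would need to know, among other things, whether the Ochanine genus of the real locus is a birational invariant of Calabi--Yau varieties. We also do not prove Theorem~\ref{thm:A} in positive characteristic, where we have only Theorem~\ref{thm:B}.
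\end{remark}

\subsection{Quadratic flops}
The main difficulty is to realize $y_{4m}$, for every $m\ge3$, by a birational map of projective Calabi--Yau varieties. A map $\psi$ of rank two bundles gives a classical flop between the two small resolutions of $\{\det\psi=0\}$. We take $\psi$ on a double cover $\tilde Z\to Z$ instead, and resolve in two ways the locus in $Z$ where $\det\psi$ vanishes on the whole fiber. For a suitable $Z$, the real loci of the two resolutions are finite quotients of the two sides of a complex flop. Their Pontryagin numbers can then be computed, and Zolotarev's theorem turns these numbers into information about $\bS/\partial\LL$.

Several ingredients come from earlier work. The formula for the Newton number of a classical flop is Totaro's, as is the link between complex flops and the Ochanine genus \cite{Tot,TotICM}. Bakuradze \cite{Bak} used $\SU$-flops to generate an ideal in $c_1$-spherical bordism with $2$ inverted. Anticanonical divisors represent $\SU$-bordism classes in \cite{LLP}, and determinantal flops are familiar for complete intersection Calabi--Yau threefolds \cite{BCLR}.

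\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we collect the results on $\phi$, $\MSU$ and $\MSL$ that we use. Classical flops are treated in \S\ref{sec:classical} and quadratic flops in \S\ref{sec:quadratic}. The main theorems are proved in \S\ref{sec:genus}. Appendix~\ref{app} contains two computations with binomial coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{The elliptic genus}
Let $s_n$ be the Chern number given by the $n$th power sum of the Chern roots. Put $\mu_n=\ell$ if $n+1$ is a power of a prime $\ell$, and $\mu_n=1$ otherwise. We use three properties of $\phi$.
\begin{enumerate}
\item[(E1)] It maps $\LL\otimes\Q$ onto a polynomial ring with generators in dimensions $1,2,3,4$ \cite{Ho,Tot}. So classes of dimensions $i=1,2,3,4$ with $s_i\ne0$ have algebraically independent images.
\item[(E2)] In characteristic zero it agrees on $K$-equivalent smooth projective varieties \cite{BL,Wang}. This covers flops, and birational Calabi--Yau varieties.
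\item[(E3)] It specializes to the Ochanine genus $\MSO_*\otimes\Q\to\Q[\delta,\epsilon]$, which is bijective in real dimensions at most $8$; see \cite[\S1]{Tot}.
\end{enumerate}
By a \emph{classical flop} we mean the passage between the two projective small resolutions of a variety that, along its singular locus, is \'etale locally the product of a threefold node and a smooth variety. The exceptional loci are required to be projectivizations of rank two bundles, as for the flops of \cite{LYZ1,LYZ2}.

\subsection{$c_1$-spherical bordism}
Let $\cW\subset\LL$ be the group of classes all of whose Chern numbers divisible by $c_1^2$ vanish. The following results are due to Conner--Floyd, Wall and Stong; see \cite{CF}, \cite[Chapter X]{St} and \cite[\S\S5--7]{CLP}.

\begin{theorem}\label{thm:W}
\begin{enumerate}
\item $\cW$ is a ring under $a*b=ab+2([\PP^1]^2-[\PP^2])\,\partial a\,\partial b$. It is stable under $\partial$, we have $\partial^2=0$, and with $x_1=[\PP^1]$,
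\[
\partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b.
\]
\item $\cW=\Z[x_1,x_3,x_4,\ldots]$, and the generators $x_n$ with $n\ge3$ are characterized by $s_n(x_n)=\pm\mu_n\mu_{n-1}$. We have $\partial x_1=2$, and we may and do assume $\partial x_{2i}=x_{2i-1}$ for $i\ge2$.
\item $\bS_n$ is the group of cycles in $\cW_n$ if $n\not\equiv2\pmod4$, and the group of boundaries if $n\equiv2\pmod4$. The ring $\bS/\partial\cW$ is polynomial over $\F_2$, with one generator in each dimension $4m$, $m\ge1$.
\item The kernel of $\MSU_{2*}\to\LL$ is $\tau\cdot\MSU_{8*}$, where $\tau$ generates $\MSU_2=\Z/2$. The product $\tau z$ depends only on the class of $z$ in $\bS/\partial\cW$.
\end{enumerate}
\end{theorem}

Let $\rho(M)\subset M\times\C\PP^1$ be dual to $\det TM\boxtimes\cO(1)$. Its first Chern class is pulled back from the generator of $H^2(\C\PP^1)$. Hence $\rho$ maps $\LL$ to $\cW$, and
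\begin{equation}\label{eq:rho}
\partial\rho=\partial,\qquad s_n(\rho M)=s_n(M)-(n+1)\,c_1^n[M]\quad(n\ge2).
\end{equation}
In particular $\partial\LL=\partial\cW$.

\subsection{$\MSL$ and its real realization}\label{subsec:MSL}
Let $W(k)$ be the Witt ring.

\begin{theorem}[Zolotarev {\cite[Theorems C and D]{Zol}}]\label{thm:Zol}
In characteristic zero there is a cartesian square of surjective ring homomorphisms
\[
\begin{CD}
\MSL_* @>>> \MSU_{2*}\\
@VVV @VVV\\
W(k)[y_4,y_8,\ldots] @>\mathrm{rank}>> \F_2[y_4,y_8,\ldots]=\bS/\partial\cW .
\end{CD}
\]
The left map is the quotient by the annihilator of $\eta$. The top map is obtained from complex realization by change of fields, and so it preserves Chern numbers.
\end{theorem}

The generators $y_{4m}$ on the left come from \cite{BH} and can be taken over $\Q$. The kernel of the top map is $I(k)\cdot\MSL_*$, which lies in dimensions divisible by $4$. We write $\tau$ also for the generator of $\MSL_1\cong\MSU_2$, and we fix lifts $Y_4,Y_8\in\MSL_*(\Q)$ of $y_4,y_8$.

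The real realizations of $\MSL$ and $\MGL$ are $\MSO$ and $\mathrm{MO}$ \cite{BH,Ban}. The class $[X,\omega]$ is defined by a Pontryagin--Thom construction, so it realizes to the class of $X(\R)$, oriented by $\omega$. Since $\eta$ realizes to $\pm2$, we obtain a ring homomorphism
\[
W(\R)[y_4,y_8,\ldots]=\Z[y_4,y_8,\ldots]\longrightarrow\MSO_*/\mathrm{torsion}.
\]
Composing the signature at an ordering of $k$ with this map and with the Ochanine genus defines the \emph{Ochanine genus at that ordering} on $\MSL_*$.

For $x\in\MSL_{4m}(\Q)$, let $\sigma_m(x)$ be the Pontryagin number of its real realization given by the $m$th power sum of the Pontryagin roots. On a stably complex manifold this number is $s_{2m}$. Let $c(x)\in\Z$ be the signature of the coefficient of $y_{4m}$ in $x$. As $\sigma_m$ kills decomposables,
\begin{equation}\label{eq:sigma}
\sigma_m(x)=c(x)\,\sigma_m(y_{4m}).
\end{equation}

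\begin{lemma}\label{lem:detect}
Let $m\ge2$ and $x\in\MSL_{4m}(\Q)$. Suppose that $\sigma_m(x)$ is odd, or that $m$ is a power of $2$ and $\sigma_m(x)\equiv2\pmod4$. Then $c(x)$ is odd, so $x$ maps to a polynomial generator of $\bS/\partial\cW$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, it suffices to show that $\sigma_m(x)$ is even for every $x$ when $m$ is a power of $2$. In that case $\sigma_m\equiv p_1^m\equiv w_2^{2m}\pmod2$. The Stiefel--Whitney numbers of the real realization of a class in $\MGL_*$ are its Chern numbers modulo $2$: this holds for smooth projective varieties \cite{BoH}, and they generate. So $\sigma_m(x)\equiv c_2^{2m}[z]\equiv s_{(2m,2m)}(z)$, where $z\in\bS_{4m}$ is the image of $x$ and $s_{(2m,2m)}$ is the Chern number of the monomial symmetric function.

Write $z=a\,x_{4m}+(*\text{-decomposables})$. By Theorem~\ref{thm:W}(1), the boundary of a decomposable is decomposable modulo $2$. Since $\partial z=0$ and $\partial x_{4m}=x_{4m-1}$, the integer $a$ is even. For $u,v\in\cW$ of positive dimension we have $u*v\equiv uv\pmod{2\LL}$, and $s_{(2m,2m)}(uv)=s_{2m}(u)s_{2m}(v)$. This is even, because $\mu_{2m-1}=2$ divides $s_{2m}$ on $\cW_{2m}$.
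\end{proof}

\section{Classical flops of Calabi--Yau varieties}\label{sec:classical}

\subsection{Determinantal flops in complex bordism}
Let $M$ be a closed stably complex manifold, and let $A$ and $B$ be sums of two line bundles on $M$. Let $\PP(A)$ be the bundle of rank one quotients of $A$. Let $D(A,B)\subset\PP(A)$ be the zero locus of a transverse section of $B^*\otimes\cO(1)$, and put
\[
\fl(M,A,B)=[D(A,B)]-[D(B^*,A^*)].
\]
This defines an $\LL$-linear map $\MU_{2*+2}((\C\PP^\infty)^4)\to\LL_*$. Its image is an ideal $\cF\subset\LL$.

\begin{lemma}\label{lem:stable}
The ideal $\cF$ is stable under $\partial$ and $\rho$, and the Chern number $c_1^n$ vanishes on $\cF_n$.
\end{lemma}

\begin{proof}
The stable tangent bundle of $D(A,B)$ is $TM+A^*(1)-B^*(1)$. So the determinants of the tangent bundles of $D(A,B)$ and $D(B^*,A^*)$ are both pulled back from
\[
\cL=\det TM\otimes\det A^*\otimes\det B .
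\]
Applying $\partial$ therefore replaces $M$ by a submanifold dual to $\cL$. Applying $\rho$ replaces it by a submanifold of $M\times\C\PP^1$ dual to $\cL\boxtimes\cO(1)$. Finally, both fundamental classes push forward to the dual of $c_1(A)-c_1(B)$ in $M$, which gives the last assertion.
\end{proof}

Let $M$ have complex dimension $n+1$, and put $\varepsilon=(-1)^n$. Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the Chern roots of $A$ and $B$. Put
\[
f_A(t)=(t-\alpha_1)(t-\alpha_2),\qquad g_A(t)=(t-\alpha_1)^n+(t-\alpha_2)^n,
\]
and define $f_B,g_B$ likewise. Write $\Res$ for the sum of the residues at the finite poles in $t$. Push-forward from $\PP(A)$ sends a polynomial $F(t)$ in $t=c_1(\cO(1))$ to $\Res F/f_A$. Hence
\begin{equation}\label{eq:sD}
s_n(D(A,B))=\int_M\Big(s_n(TM)\big(c_1(A)-c_1(B)\big)+\Res\frac{f_B}{f_A}(g_A-g_B)\Big).
\end{equation}
Substituting $-t$ for $t$ in the corresponding formula for $D(B^*,A^*)$, we get
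\begin{equation}\label{eq:Delta}
s_n(\fl(M,A,B))=\int_M\Delta_n,\qquad
\Delta_n=\Res\Big(\frac{f_B}{f_A}-\varepsilon\frac{f_A}{f_B}\Big)(g_A-g_B).
\end{equation}
Here $\Delta_n\in\Z[\alpha_1,\alpha_2,\beta_1,\beta_2]$ is homogeneous of degree $n+1$.

\begin{prop}\label{prop:generators}
For each $n\ge5$, the group $\cF\cap\cW$ contains a polynomial generator $x_n'$ of $\cW$ of dimension $n$.
\end{prop}

\begin{proof}
Every coefficient of $\Delta_n$ is a value of $s_n$ on $\cF$: take for $M$ a product of four projective spaces. By Lemma~\ref{lem:content}, there is $z\in\cF$ with $s_n(z)=\mu_n\mu_{n-1}$. By Lemma~\ref{lem:stable} and \eqref{eq:rho}, the class $x_n'=\rho(z)$ lies in $\cF\cap\cW$ and has the same number $s_n$.
\end{proof}

\subsection{Algebraic representatives}
Let $M$ now be a smooth projective variety, and let $\psi:B\to A$ be a map of rank two bundles. Suppose that $\psi$ is transverse to the strata of maps of rank $0$ and of rank $1$ in $\Hom(B,A)$. Near $\{\psi=0\}$ the entries of $\psi$ are then part of a system of \'etale coordinates. The zero loci of the induced sections on $\PP(A)$ and $\PP(B^*)$ are the two small resolutions of $\{\det\psi=0\}$. They are related by a classical flop, and the difference of their classes is $\fl(M,A,B)$.

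\begin{prop}\label{prop:classical}
We have $\cF\subset\cK$. Over any field $k$, every element of $\partial\cF$ is an integral combination of differences of Calabi--Yau $k$-varieties related by a classical flop.
\end{prop}

\begin{proof}
The group $\MU_*((\C\PP^\infty)^4)$ is spanned by the following data:
\[
M=V\times P,\quad P=\prod_{r=1}^4\PP^{n_r},\quad
A=\cO(h_1)\oplus\cO(h_2),\quad B=\cO(-h_3)\oplus\cO(-h_4).
\]
Here $h_r$ are the hyperplane classes, and $V$ is a product of projective spaces and Milnor hypersurfaces. These data make sense over any field. The bundle $-K_V$ is very ample, and hence so is $\cL=-K_V+\sum n_rh_r$.

Suppose first that $k$ is infinite. We claim that a general $\psi$ on $P$ is transverse to both strata, in any characteristic. The entries $\psi_{ij}$ are independent sections of $\cO(h_i+h_{2+j})$, and each can have any $1$-jet along the two factors on which it depends. If transversality fails at a point, there is a nonzero matrix $\lambda$, conormal to the stratum, with $\sum\lambda_{ij}\,d\psi_{ij}=0$. Let $E\subset\{1,2\}^2$ be the support of $\lambda$, and let $P_E$ be the product of the factors on which the entries indexed by $E$ depend.
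\begin{itemize}
\item In rank $0$, the vanishing of these entries and of $\sum\lambda_{ij}d\psi_{ij}$ imposes $|E|+\dim P_E$ independent conditions on $\psi$. The point of $P_E$ and the line of $\lambda$ depend on $\dim P_E+|E|-1$ parameters.
\item In rank $1$, we have $\lambda=w\otimes v$ with $w\psi=0$ and $\psi v=0$, and $E=I\times J$. The entries indexed by $E$ satisfy $|I|+|J|-1+\dim P_E$ independent conditions. There are $\dim P_E+|I|+|J|-2$ parameters.
\end{itemize}
In each case the conditions outnumber the parameters, which proves the claim. Taking $k=\C$ and using (E2), we get $\cF\subset\cK$.

By Bertini's theorem, a general $M'\in|\cL|$ is smooth and transverse to the loci where $\psi$ has rank $0$ and rank $1$. Then $\psi|_{M'}$ defines a classical flop. Its two sides are anticanonical divisors in the two sides of the flop over $M$, so they are Calabi--Yau. Their difference is $\partial\fl(M,A,B)$.

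If $k$ is finite, the construction can be carried out over extensions of degrees $2^N$ and $3^N$, for $N$ large. Regarding a variety over such an extension as a $k$-variety multiplies its class by the degree. The two degrees are coprime, so the result follows.
\end{proof}

\section{Quadratic flops}\label{sec:quadratic}
In this section the ground field has characteristic zero. We often write line bundles additively.

\subsection{The construction}
Let $\pi:\tilde Z\to Z$ be a double cover of smooth projective varieties, with $Z$ geometrically connected. Write $\pi_*\cO=\cO\oplus\Lambda^{-1}$. The multiplication is given by a section $d$ of $\Lambda^2$ whose zero divisor is smooth. A $\pi_*\cO$-module is an $\cO_Z$-module $S$ with a map $\theta:S\to S\otimes\Lambda$ such that $\theta^2=d$.

\begin{definition}
Let $A$ be a rank two bundle on $\tilde Z$. Let $P(A)\to Z$ parametrize the quotient $\pi_*\cO$-modules $\pi_*A\to S$ such that $S$ is locally free of rank two over the base and $\operatorname{tr}\theta=0$. For a map $\psi:B\to A$ of rank two bundles, let $X(\psi)\subset P(A)$ be the locus where $\pi_*B\to\pi_*A\to S$ vanishes. We call the passage from $X(\psi)\subset P(A)$ to $X(\psi^t)\subset P(B^*)$ a \emph{quadratic flop}.
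\end{definition}

The scheme $P(A)$ is closed in a Grassmann bundle, so it is projective. Over a geometric point with two preimages in $\tilde Z$, its fiber is the product of the two fibers of $\PP(A)$.

\begin{prop}\label{prop:quadratic}
Suppose that $\pi_*\Hom(B,A)$ is globally generated and $\psi$ is general. Then $X(\psi)$ and $X(\psi^t)$ are smooth of pure dimension $\dim Z-2$, and they are birational. Their anticanonical bundles are both pulled back from
\begin{equation}\label{eq:K}
-K_Z+\Lambda-\Nm(\det A)+\Nm(\det B).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal M$ be the stack over $Z$ of pairs $(S,\theta)$, where $S$ has rank two, $\operatorname{tr}\theta=0$ and $\theta^2=d$. It is the hypersurface $\det\theta+d=0$ in the vector bundle $\mathfrak{sl}(S)\otimes\Lambda$ over $Z\times B\mathrm{GL}_2$. Where $\theta\ne0$, the differential of $\det\theta$ along the fiber is nonzero. Where $\theta=0$, we have $d=0$, and there the differential of $d$ is nonzero. So $\mathcal M$ is smooth, of dimension $\dim Z-2$. It is connected, since the quadrics $\det\theta=-d$ are. Its equation takes values in $\Lambda^2$, so
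\[
-K_{\mathcal M}=-K_Z+3\Lambda-2\Lambda=-K_Z+\Lambda .
\]

For a rank two bundle $C$ on $\tilde Z$, put $\cH(C)=\Hom_{\pi_*\cO}(\pi_*C,S)$. Locally on $Z$ the bundle $C$ is trivial, so $\cH(C)$ is a vector bundle on $\mathcal M$, locally isomorphic to $S^{\oplus2}$. An element of $\pi_*\cO$ acts on $S$ with determinant equal to its norm, because $\theta$ has characteristic polynomial $T^2-d$. Therefore
\[
\det\cH(C)=2\det S-\Nm(\det C).
\]
Now $P(A)$ is open in the total space of $\cH(A)$. So it is smooth and irreducible of dimension $\dim Z+2$, with $-K_{P(A)}=-K_Z+\Lambda+\det\cH(A)$.

The scheme $X(\psi)$ is the zero locus of a section of $\cH(B)$. Since $\pi_*B$ is locally free over $\pi_*\cO$, the map $\pi_*\Hom(B,A)\to\cH(B)$ is surjective. Bertini's theorem gives smoothness, and adjunction gives \eqref{eq:K}. The same holds for $\psi^t$, because \eqref{eq:K} is unchanged when $(A,B)$ is replaced by $(B^*,A^*)$.

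Let $U\subset Z$ be the open set over which $\pi$ is \'etale and $\psi$ vanishes at neither point of the fiber. Over $U$, both $X(\psi)$ and $X(\psi^t)$ map isomorphically onto the locus where $\det\psi$ vanishes at both points. The pairs $(y,\psi)$ with $y\in X(\psi)$ form a vector bundle over $P(A)$, and those with $y$ over $U$ form a nonempty, hence dense, open subset. So for general $\psi$ the preimage of $U$ is dense in $X(\psi)$. The same holds for $X(\psi^t)$.
\end{proof}

\subsection{Calabi--Yau examples}
Fix integers $i,j\ge1$ and put $m=i+j$. We work over $\Q$. Let $Q\subset\PP^{2i+2}$ be the quadric $\sum x_r^2=0$, which has dimension $2i+1$ and no real points. Put $G=\Gr(2,2j+2)$ and
\[
Z=\mathrm{Hilb}^2(Q)\times G,\qquad \tilde Z=\mathrm{Bl}_{\Delta}(Q\times Q)\times G .
\]
Let $\cO_Q(r)$ be pulled back to $\tilde Z$ from the first factor $Q$, and let $B_0$ be the tautological subbundle on $G$. Put
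\[
H=\Nm\cO_Q(1),\qquad \gamma=\det\pi_*\cO_Q(1)=H-\Lambda,\qquad \gamma'=\det B_0^* .
\]
For $r\ge1$ the bundle $\cO(r)$ is very ample on $Q$, so $\pi_*\cO_Q(r)$ is globally generated. In particular $\gamma$ is globally generated, and so is $L=(i-1)\gamma+j\gamma'$. Take
\[
A=\cO_Q(1)\oplus\big(\cO_Q(2)\otimes\pi^*L\big),\qquad B=\pi^*B_0 .
\]
Then $\pi_*\Hom(B,A)=B_0^*\otimes\pi_*A$ is globally generated. For a general $\psi$ defined over $\Q$, put $X_{i,j}=X(\psi)$ and $X'_{i,j}=X(\psi^t)$.

\begin{lemma}\label{lem:CY}
$X_{i,j}$ and $X'_{i,j}$ are birational Calabi--Yau varieties of dimension $4m$.
\end{lemma}

\begin{proof}
We have $\dim Z=4m+2$. The exceptional divisor of $\tilde Z$ is the ramification divisor and has class $\pi^*\Lambda$. The Picard group of $Z$ is torsion-free, as $Z$ is geometrically rational. The formulas for the canonical bundles of a blow-up and of a double cover therefore give
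\[
-K_Z=(2i+1)H-(2i-1)\Lambda+(2j+2)\gamma' .
\]
Also $\Nm(\det A)=3H+2L$ and $\Nm(\det B)=-2\gamma'$. So \eqref{eq:K} equals $(2i-2)\gamma+2j\gamma'-2L=0$.
\end{proof}

Choose a trivialization of \eqref{eq:K}. By adjunction it gives a volume form $\omega$ on $X_{i,j}$. Let $\omega'$ be the corresponding form on $X'_{i,j}$.

\subsection{The real loci}
The Grassmannian of oriented planes in $\R^{2j+2}$ is the complex quadric $Q'$ of dimension $2j$. Put $N=Q(\C)\times Q'$, and let $h,u$ be the two hyperplane classes, so that $\int_Nh^{2i+1}u^{2j}=4$. Put
\[
A_N=\cO(h)\oplus\cO(2h),\qquad B_N=\cO(u)\oplus\cO(-u).
\]

\begin{prop}\label{prop:real}
Orient the real loci by $\omega$ and $\omega'$. In $\MSO_{4m}\otimes\Q$ we have, with the same sign in both formulas,
\[
4[X_{i,j}(\R)]=\pm[D(A_N,B_N)],\qquad 4[X'_{i,j}(\R)]=\pm[D(B_N^*,A_N^*)].
\]
\end{prop}

\begin{proof}
Since $Q(\R)$ is empty, a real point of $\mathrm{Hilb}^2(Q)$ is a pair of distinct conjugate points. So $N\to Z(\R)$ is a fourfold covering, and it lifts to a map $N\to\tilde Z(\C)$. The real line bundles $\gamma$ and $\gamma'$ become trivial on $N$, since they are determinants of oriented plane bundles. Hence $A$ and $B$ pull back to $A_N$ and $B_N$.

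A real point of $P(A)$ over a conjugate pair is a rank one quotient of the fiber of $A$ at one point of the pair. So $P(A)(\R)$ pulls back to $\PP(A_N)$, and the real points of $\cH(B)$ pull back to the bundle $B_N^*\otimes\cO(1)$. Thus $X_{i,j}(\R)$ has a fourfold covering $D=D(A_N,B_N)$. Likewise $X'_{i,j}(\R)$ has a fourfold covering $D'=D(B_N^*,A_N^*)$.

It remains to compare orientations. The form $\omega$ comes from an orientation of the virtual bundle $T_{P(A)}-\cH(B)$ on all of $P(A)(\R)$. The manifold $\PP(A_N)$ is connected. So the orientation of $D$ given by $\omega$ differs from the stably complex one by a single sign. Over the open set $U$ of Proposition~\ref{prop:quadratic}, both $D$ and $D'$ are identified with the zero locus of $\det\psi$ in $N$. Both stably complex orientations are those given by its normal bundle $\det A_N\otimes\det B_N^*$, and the forms $\omega$ and $\omega'$ agree there. This open set is dense in $D'$, so the same sign occurs for $D'$. Finally, Pontryagin numbers are multiplied by the degree of a covering.
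\end{proof}

\begin{corollary}\label{cor:z}
For every $m\ge3$ there are $i,j$ with $i+j=m$ such that the class
\[
z_m=[X_{i,j},\omega]-[X'_{i,j},\omega']\in\MSL_{4m}(\Q)
\]
has $c(z_m)$ odd, and its real realization has zero Ochanine genus. The classes $[\mathrm{Hilb}^2(S)]$, for a quartic surface $S$, $[X_{1,1}]$, and $z_3,z_4,\ldots$ are polynomial generators of $\bS/\partial\cW$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:real}, the real realization of $z_m$ is rationally $\pm\frac14\fl(N,A_N,B_N)$. Its Ochanine genus vanishes, by Proposition~\ref{prop:classical} and (E3). By \eqref{eq:Delta}, the number $\pm\sigma_m(z_m)$ is the coefficient of $h^{2i+1}u^{2j}$ in $\Delta_{2m}(h,2h,u,-u)$. If $m$ is not a power of $2$, choose $0<i<m$ with $\binom mi$ odd. Otherwise choose $i=m/2$. Lemmas~\ref{lem:coefficient} and~\ref{lem:detect} then show that $c(z_m)$ is odd.

For $i=j=1$ the class $s_4(TN)$ vanishes, since the factors of $N$ have dimensions $3$ and $2$. So \eqref{eq:sD} and \eqref{eq:r1} give $\sigma_2(X_{1,1})=\pm150$, and Lemma~\ref{lem:detect} applies again.

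The group $\partial\LL_5$ is spanned by anticanonical divisors in Fano fivefolds, and these have Todd genus $2$. The Todd genus of $\mathrm{Hilb}^2(S)$ is $3$, so its class is nonzero in $\bS/\partial\cW$.
\end{proof}

\section{The elliptic genus on $\SL$-cobordism}\label{sec:genus}

\subsection{The kernel on $\cW$}
Let $\cW'=\Z[x_1,x_3,x_4]\subset\cW$. This subring is stable under $\partial$. In this subsection all products are $*$-products; recall that $a*b=ab$ if $a$ is a cycle. Put
\[
b_2=x_1^2,\qquad b_3=x_3,\qquad b_4=2x_4-x_1x_3,\qquad b_8=x_1x_3x_4-x_4^2 .
\]
These are cycles, and $4b_8+b_4^2=b_2b_3^2$. The ring $\cW'$ is free over $T=\Z[b_2,b_3,b_8]$ on $1,x_1,x_4,x_1x_4$. The map $\partial$ is $T$-linear and sends this basis to $0,2,b_3,b_4$. It follows that
\begin{equation}\label{eq:HW}
\ker\partial|_{\cW'}=T\oplus Tb_4,\qquad \partial\cW'=(2,b_3)T\oplus Tb_4,\qquad H(\cW',\partial)=\F_2[b_2,b_8].
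\end{equation}

\begin{prop}\label{prop:split}
We have $\cK\cap\cW=\cF\cap\cW$. This is an ideal of $\cW$, and $\cW=\cW'\oplus(\cK\cap\cW)$ as complexes. Moreover $\cK\cap\partial\LL=\partial\cF$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stable} and the formula for the $*$-product, $\cF\cap\cW$ is an ideal of $\cW$ stable under $\partial$. It contains the generators $x_n'$ for $n\ge5$, so $\cW=\cW'+(\cF\cap\cW)$.

The algebra $\cW'\otimes\Q$ is free over $\Q[b_2,b_3,b_4]$ on $1$ and $x_1$. The classes $x_1,b_2,b_3,b_4$ have nonzero numbers $s_i$; for $b_2=9[\PP^1]^2-8[\PP^2]$ we have $s_2=-24$. By (E1), $\phi$ is injective on $\cW'$. Since $\cF\subset\cK$, the first assertions follow.

The splitting gives $\cK\cap\partial\cW=\partial(\cF\cap\cW)\subset\partial\cF$. Conversely $\partial\cF\subset\cF\subset\cK$, and $\partial\LL=\partial\cW$.
\end{proof}

Let $r:\cW\to\cW'$ be the projection. It is a ring homomorphism that commutes with $\partial$, and its kernel is $\cK\cap\cW$.

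\begin{prop}\label{prop:ideal}
Let $v_m\in\cK\cap\bS_{4m}$, for $m\ge3$, be classes that map to polynomial generators of $\bS/\partial\cW$. Then $(\cK\cap\bS)/\partial\cF$ is the ideal $(v_3,v_4,\ldots)$ of $\bS/\partial\cW$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:split}, Theorem~\ref{thm:W}(3) and \eqref{eq:HW}, the map $r$ induces an exact sequence
\[
0\to(\cK\cap\bS)/\partial\cF\to\bS/\partial\cW\to\F_2[b_2^2,b_8]\to0 .
\]
The $v_m$ lie in the left-hand group. The quotient of $\bS/\partial\cW$ by the $v_m$ is polynomial on generators of dimensions $4$ and $8$. It surjects onto $\F_2[b_2^2,b_8]$, and the two rings have the same Hilbert series, so they are isomorphic.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Differences of birational Calabi--Yau varieties lie in $\cK\cap\bS$, by (E2). In particular the image of $z_m$ lies in $\cK$. By Corollary~\ref{cor:z} and Proposition~\ref{prop:ideal}, the group $\cK\cap\bS$ is spanned by $\partial\cF$ together with the products $z_m\cdot[V]$, where $V$ is a product of varieties among $\mathrm{Hilb}^2(S)$, $X_{i,j}$ and $X'_{i,j}$. All of these are Calabi--Yau varieties defined over $\Q$. So each $z_m\cdot[V]$ is a difference of birational Calabi--Yau $k$-varieties. The group $\partial\cF$ is covered by Proposition~\ref{prop:classical}.

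The quotient is $r(\bS)$. It consists of the cycles of $\cW'$ in dimensions not congruent to $2$ modulo $4$, and of the boundaries in the other dimensions. By \eqref{eq:HW}, it is the sum of $\Z[b_2^2,b_8]$ and the ideal $(2,b_3,b_4)$ in the ring $T\oplus Tb_4$. This is the subring in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion of (1) follows from Propositions~\ref{prop:classical} and~\ref{prop:split}. Let $k$ be perfect and $x\in\cI^{\SL}_{fl}$. Then $\phi(x)=0$, and all Chern numbers of $x$ involving $c_1$ vanish \cite{LYZ2}. So $2x=\partial([\PP^1]x)$ lies in $(\cK\cap\partial\LL)[1/2p]$. Conversely, a difference of Calabi--Yau varieties related by a flop lies in $\cI^{\SL}_{fl}$ by definition. This proves (1).

The first assertion of (2) is Proposition~\ref{prop:ideal}, with $v_m$ the image of $z_m$. For the second we may assume $k=\C$. Consider a classical flop with center $C$. Its exceptional locus is the bundle of lines in a rank two bundle $E$ on $C$, with normal bundle $F(-1)$. By \cite[proof of Theorem 4.1]{Tot}, the difference of the two sides is, up to sign, the bundle of lines in $E\oplus F^*$, with stable tangent bundle $TC\oplus E(1)\oplus F(-1)$.

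If the two sides are Calabi--Yau, then $c_1(C)+c_1(E)+c_1(F)=0$. The bundle of lines in $E\oplus F^*\oplus\cO$, with stable tangent bundle $TC\oplus E(1)\oplus F(-1)\oplus\cO(1)$, then has first Chern class $c_1(\cO(1))$. Applying $\partial$ to it gives the previous manifold. So the difference lies in $\partial\LL$, and it lies in $\cK$ by (E2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{lemma}\label{lem:Witt}
For each $m\ge3$ there is a class $Y_{4m}\in\Ibir\subset\MSL_*(\Q)$ of dimension $4m$, with zero Ochanine genus, such that $Y_4,Y_8,Y_{12},\ldots$ map to polynomial generators of $W(k)[y_4,y_8,\ldots]$ for every $k$ of characteristic zero.
\end{lemma}

\begin{proof}
Let $(X,\omega)$ be a Calabi--Yau variety over $\Q$ of dimension $2m$. Let $X^\natural$ be the Weil restriction to $\Q$ of $X_{\Q(\sqrt{-1})}$. As $\dim X$ is even, the product of the two copies of $\omega$ descends to a volume form on $X^\natural$. We have $X^\natural(\R)=X(\C)$, with the complex orientation up to a sign depending only on $m$. This construction respects birational maps.

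The class $w=\partial(x_1*x'_{2m})=2x'_{2m}-x_1*\partial x'_{2m}$ lies in $\partial\cF$, and $s_{2m}(w)=2\mu_{2m}\mu_{2m-1}$. Write $w$ as a combination of flops over $\Q$, using Proposition~\ref{prop:classical}, and apply $X\mapsto X^\natural$ to each term. We obtain $w^\natural\in\Ibir$ whose real realization is $\pm w$. So its Ochanine genus is zero, and $\sigma_m(w^\natural)=\pm2\mu_{2m}\mu_{2m-1}$.

The number $\sigma_m$ is divisible by $\mu_{2m}$ on $\MSO_{4m}$ \cite[Chapter IX]{St}, and $\mu_{2m-1}\in\{1,2\}$. By \eqref{eq:sigma}, the integer $c(w^\natural)$ divides $4$. Since $c(z_m)$ is odd, some integral combination $Y_{4m}$ of $z_m$ and $w^\natural$ has $c(Y_{4m})=1$. An element of $W(\Q)$ of signature $1$ is a unit, because the kernel of the signature is nilpotent. The result follows by base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take the flops constructed in Proposition~\ref{prop:classical} over $\Q$. Each side is an anticanonical divisor in a smooth projective variety. Give it the Poincar\'e residue of a rational volume form with a simple pole along it; these forms can be chosen to correspond under the flop. Twice the real locus of such a divisor bounds, as one sees by cutting the ambient real locus along it. So these varieties have zero Ochanine genus.

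Let $\cI_0\subset\Ibir$ be the ideal of $\MSL_*(k)$ generated by these differences and by the $Y_{4m}$ with $m\ge3$. The Ochanine genus at every ordering vanishes on $\cI_0$. By Proposition~\ref{prop:ideal}, the ideal $\cI_0$ maps onto $\cK\cap\bS$. So after changing $x$ by an element of $\cI_0$, we may assume that $x$ maps to zero in $\LL$.

We now use Theorems~\ref{thm:W}(4) and~\ref{thm:Zol}. If $n\equiv2,3\pmod 4$, then $x=0$. If $n\equiv1$, then $x$ is $\tau$ times an integral polynomial in $Y_4,Y_8,Y_{12},\ldots$. If $n\equiv0$, then $x$ is a polynomial in the same classes with coefficients in $I(k)$. Every monomial involving some $Y_{4m}$ with $m\ge3$ lies in $\cI_0$. This proves (1), (2) and the first part of (3).

For the second part of (3), we may now assume $x\in I(k)\cdot\Z[Y_4,Y_8]$. We have $\sigma_1(y_4)\ne0$, as shown by $S^\natural$ for a quartic surface $S$, and $\sigma_2(y_8)\ne0$, as shown by $X_{1,1}$. By (E3), the Ochanine genera of $Y_4$ and $Y_8$ are algebraically independent. Hence the coefficients of $x$ have signature zero at every ordering. They are torsion by Pfister's local-global principle, and so they vanish.

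Finally, $\MSL_*/\Ibir$ is generated over $\GW(k)$ by $\tau$, $Y_4$, $Y_8$ and lifts of the seven generators in Theorem~\ref{thm:A}.
\end{proof}

\appendix
\section{Two computations with binomial coefficients}\label{app}

The first lemma is a form of Totaro's computation in \cite[\S6]{Tot}. We give a proof because we also need the prime $2$.

\begin{lemma}\label{lem:content}
For $n\ge5$, the greatest common divisor $\kappa$ of the coefficients of $\Delta_n$ divides $\mu_n\mu_{n-1}$.
\end{lemma}

\begin{proof}
We have
\[
\Delta_n=-\varepsilon\prod_{a,b}(\alpha_a-\beta_b)\cdot R,\qquad R=\Res\frac{g_A+\varepsilon g_B}{f_Af_B}.
\]
To see this, write out the four residues on each side, and note that the product equals both $f_B(\alpha_1)f_B(\alpha_2)$ and $f_A(\beta_1)f_A(\beta_2)$. The terms in $(\alpha_1-\alpha_2)^{n-1}$ and $(\beta_1-\beta_2)^{n-1}$ agree at once. The terms in $(\alpha_a-\beta_b)^n$ agree because
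\[
\frac{f_B(\alpha_1)-f_B(\alpha_2)}{\alpha_1-\alpha_2}+\frac{f_A(\beta_1)-f_A(\beta_2)}{\beta_1-\beta_2}=0 .
\]
By Gauss's lemma, $\kappa$ is the greatest common divisor of the coefficients of $R$. Put
\[
e_i=\sum_{l\le i}(-1)^l\binom nl=(-1)^i\binom{n-1}i .
\]
Expanding at $t=\infty$, we find that for $i_1+\cdots+i_4=n-3$ the coefficient of $\alpha_1^{i_1}\alpha_2^{i_2}\beta_1^{i_3}\beta_2^{i_4}$ in $R$ is $e_{i_1}+e_{i_2}+\varepsilon(e_{i_3}+e_{i_4})$. For $n=5$, the coefficient of $\alpha_1^2$ is $5=\mu_5\mu_4$.

Let $n\ge6$. Fixing $i_3$ and $i_4$, we get $e_i+e_0\equiv e_{i-1}+e_1\pmod\kappa$ for $1\le i\le n-3$. So $e_i-e_{i-1}=(-1)^i\binom ni$ is constant modulo $\kappa$ in this range. Hence $\kappa$ divides $\binom{n+1}i$ for $2\le i\le n-3$, and by symmetry for $2\le i\le n-1$.

Let $\ell$ be a prime, and use Kummer's theorem. If $n+1$ is $\ell^s$ or $\ell^s+1$, then $\binom{n+1}i$ has $\ell$-adic valuation $1$ for $i=\max(\ell^{s-1},2)$. Otherwise it is prime to $\ell$ when $i$ is the largest power of $\ell$ not exceeding $n+1$, or when $i=2$ if $\ell>n+1$. In each case $2\le i\le n-1$.
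\end{proof}

\begin{lemma}\label{lem:coefficient}
Let $n=2m$ and $e=2i+1$, with $1\le i\le m-1$. The coefficient of $h^eu^{n+1-e}$ in $\Delta_n(h,2h,u,-u)$ is congruent to $\binom mi$ modulo $2$. If $m\ge4$ is a power of $2$ and $i=m/2$, it is congruent to $2$ modulo $4$.
\end{lemma}

\begin{proof}
Put $E_c=(ch+u)^n+(ch-u)^n$. The residues at $t=h$ and $t=2h$ give
\[
\Res\frac{f_B}{f_A}(g_A-g_B)=\frac{3h^{n+2}+(h^2-u^2)E_1-(4h^2-u^2)E_2}{h}.
\]
The coefficient of $h^eu^{n+1-e}$ in this expression is
\begin{equation}\label{eq:r1}
r_1=-2(2^{e+1}-1)\left[\binom n{e-1}-\binom n{e+1}\right].
\end{equation}
The residues at $t=\pm u$ give
\[
-\Res\frac{f_A}{f_B}(g_A-g_B)=\frac{\Phi(h,u)-\Phi(-h,u)}{2u},
\]
where
\begin{align*}
\Phi(h,u)&=(u+h)(u+2h)\big[(u+h)^n+(u+2h)^n-(2u)^n\big]\\
&=(u+h)^{n+2}+h(u+h)^{n+1}+(u+2h)^{n+2}-h(u+2h)^{n+1}-(2u)^n(u+h)(u+2h).
\end{align*}
Since $e\ge3$, the last term does not contribute, and the coefficient is
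\[
r_2=(2^e+1)\binom{n+2}e-(2^{e-1}-1)\binom{n+1}{e-1}.
\]
The coefficient in $\Delta_n$ is $r_1+r_2$. The numbers $r_1$ and $\binom{2m+2}{2i+1}$ are even, and $\binom{2m+1}{2i}\equiv\binom mi\pmod2$. This proves the first assertion.

In the second case $e=m+1$. Both $\binom{2m}m$ and $\binom{2m}{m+2}$ are even, so $4$ divides $r_1$. Moreover
\[
r_2\equiv\binom{2m+2}{m+1}+\binom{2m+1}m=3\binom{2m+1}m\equiv2\pmod4,
\]
because adding $m$ and $m+1$ in base $2$ involves exactly one carry.
\end{proof}

\end{document}
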